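\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{mthm}{Theorem}
\newtheorem{mcor}[mthm]{Corollary}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ip}[2]{\left\langle #1, #2 \right\rangle}

\title[Finite subsets which force infinite dimension]{Finite subsets which force infinite dimension in Alexandrov spaces of non-negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Alexandrov space, finite metric space, rigidity, holonomy, infinite dimension}
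\subjclass[2020]{53C23 (primary), 53C24, 30L05 (secondary)}

\begin{document}

\begin{abstract}
We construct a continuous family $F_\theta$ of metric spaces with a fixed finite number of points, each of which is a subset of an Alexandrov space of non-negative curvature. If $\theta$ is rational, then $F_\theta$ lies in a closed Riemannian manifold of non-negative sectional curvature. If $\theta$ is irrational, then every non-negatively curved Alexandrov space containing $F_\theta$ has infinite dimension. Consequently, no countable system of inequalities between continuous functions of the distances describes the finite subsets of non-negatively curved Riemannian manifolds, or those of finite dimensional Alexandrov spaces of non-negative curvature.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the following problem, which goes back to Gromov \cite[\S 1.19$_+$]{Gr}; see also \cite[\S 7]{AKP}.
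\begin{quotation}
Which finite metric spaces are isometric to subsets of spaces of non-negative curvature?
\end{quotation}
The word ``space'' has three natural meanings here: a complete Riemannian manifold, a finite dimensional Alexandrov space, or an Alexandrov space of arbitrary dimension.

For few points the meaning is immaterial. Four point sets are characterized by the theorems of Toponogov and Wald. Lebedeva--Petrunin~\cite{LP5} proved that a five point metric space embeds in a complete Riemannian manifold of non-negative curvature if and only if it satisfies the inequalities of Lang--Schroeder~\cite{LS} and Sturm~\cite{St}, which hold in all Alexandrov spaces of non-negative curvature. For any number of points, they recently answered the problem in its third meaning by an infinite sequence of linear inequalities in the squared distances \cite[Theorem 10.1]{LP}.

One could hope that this also answers the problem in the first two meanings. After all, $N$ points of a Hilbert space lie in an affine subspace of dimension $N-1$. We show that nothing of the kind holds in non-negative curvature. For a fixed number of points, the dimension required of the ambient space can be arbitrarily large, and can be infinite. Along a certain curve $\theta\mapsto F_\theta$ of finite metric spaces, it is finite exactly when $\theta$ is rational. As a result, the first two versions of the problem have no answer in the form of a sequence of inequalities.

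Our tool is the rigidity theorem of Yokota~\cite{Yo} for the equality case of the Lang--Schroeder--Sturm inequality. We use it to transport \emph{all} geodesics between two points along a chain of flat boxes, including those about which the finite set carries no direct information. Finitely many distances thereby determine an action of the product of two free groups on a set of directions. We arrange that this action contains two operators with $UV=e^{2\pi i\theta}VU$.

The closest earlier work is \cite{LP}, on upper curvature bounds. There, flat rectangles are used to encode group actions in finite subsets of CAT$(0)$ spaces, and it is remarked that a tangent cone can be forced in this way not to be locally compact. That construction uses convex subcones and Reshetnyak's gluing theorem, and it does not involve manifolds. The algebraic side of our argument is borrowed from the theory of quantum correlations. Slofstra~\cite{Sl} proved that the set of finite dimensional correlations is not closed, and a dichotomy between rational and irrational parameters appears in the works of Dykema--Paulsen--Prakash~\cite{DPP} and Musat--R{\o}rdam~\cite{MR}.

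Sections~\ref{sect:def} and~\ref{sect:prop} fix the terminology and list the known results that we use. The main theorems are stated in Section~\ref{sect:main}. Section~\ref{sect:pre} constructs the transport, and Sections~\ref{sect:B}--\ref{sect:lower} contain the proofs of the theorems. In Section~\ref{sect:app} we derive the corollaries and say what remains open.

\section{Definitions}\label{sect:def}

Throughout, an \emph{Alexandrov space} is a complete length space with curvature $\ge 0$ in the sense of quadruple comparison. As in \cite{Yo}, neither local compactness nor the existence of geodesics is assumed. We write $\dim X$ for the Hausdorff dimension. General references are \cite{BBI, BGP}.

All geodesics are minimizing and of constant speed, and all embeddings are distance preserving. For points $x,y$ of a metric space $(X,d)$, we put
$$[x,y] := \{z\in X \mid d(x,z)+d(z,y)=d(x,y)\},\qquad (x,y):=[x,y]\setminus\{x,y\}.$$
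The space of directions at a point $p$ of an Alexandrov space is denoted by $(\Sigma_p,\angle)$. Two directions at angle $\pi$ are called \emph{antipodes}. The \emph{interior} of a convex subset of $\R^m$ is always taken relative to its affine hull.

\begin{defi}
Let $\mathcal{A}_N$ be the set of all matrices $(d(x_i,x_j)^2)_{i,j=1}^N$, where $x_1,\dots,x_N$ are points, not necessarily distinct, of an Alexandrov space. Requiring this space to be of finite dimension, or to be a complete Riemannian manifold, we obtain the subsets $\mathcal{A}^{\rm fin}_N$ and $\mathcal{R}_N$, respectively.
\end{defi}

Thus $\mathcal{R}_N\subset\mathcal{A}_N^{\rm fin}\subset\mathcal{A}_N$, and the three sets agree for $N\le 5$ by \cite{LP5}. The set $\mathcal{A}_N$ is closed, because an ultralimit of pointed Alexandrov spaces is an Alexandrov space.

\section{Properties of Alexandrov spaces}\label{sect:prop}

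Let $X$ be an Alexandrov space. We use the triangle comparison in two forms. If $w\in[y,z]$ and $d(y,w)=t\,d(y,z)$, then for any $x\in X$,
\begin{equation}\label{ineq:tri}
d(x,w)^2\ge (1-t)\,d(x,y)^2+t\,d(x,z)^2-t(1-t)\,d(y,z)^2 .
\end{equation}
If $\gamma,\eta:[0,1]\to X$ are geodesics with $\gamma(0)=\eta(0)$, then
\begin{equation}\label{ineq:mono}
d(\gamma(t),\eta(t))\ge t\, d(\gamma(1),\eta(1)).
\end{equation}

The next lemma is the usual statement that geodesics do not branch.

\begin{lem}\label{lem:branch}
If $y\in(x,z)$, then a point of $[x,y]$ is determined by its distance from $x$.
\end{lem}

\begin{proof}
Let $w,w'\in[x,y]\setminus\{y\}$ be at the same distance from $x$. Then $y$ lies in $(w,z)$ and in $(w',z)$. Put $l:=d(w,z)=d(w',z)$ and write $d(w,y)=d(w',y)=tl$, where $0<t<1$. Inequality~\eqref{ineq:tri} gives $t^2l^2\ge(1-t)\,d(w',w)^2+t^2l^2$.
\end{proof}

\begin{thm}[Lang--Schroeder~\cite{LS}, Sturm~\cite{St}]
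For any $p, x_1,\dots,x_n\in X$ and $\lambda_1,\dots,\lambda_n\ge0$ with $\sum_i\lambda_i=1$,
\begin{equation}\label{ineq:LSS}
\sum_{i,j}\lambda_i\lambda_j\, d(x_i,x_j)^2\le 2\sum_i\lambda_i\, d(p,x_i)^2 .
\end{equation}
\end{thm}

In a Euclidean space, the right side of~\eqref{ineq:LSS} exceeds the left side by $2\,|\sum_i\lambda_i(x_i-p)|^2$. An interior point of the convex hull of finitely many points is their barycenter for some strictly positive weights, so it gives equality. Hence Yokota's theorem on the equality case takes the following form.

\begin{thm}[Yokota {\cite[Theorem B]{Yo}}]\label{thm:Yo}
Let $S\subset\R^m$ be a finite set which contains an interior point of $\conv S$. Then every embedding $S\to X$ extends to an embedding $\conv S\to X$.
\end{thm}

We also need to regard certain directions as vectors.

\begin{prop}\label{prop:lin}
Let $Z\subset\Sigma_p$ be a set which contains an antipode of each of its elements. Then $Z$ can be identified, preserving angles, with a set of unit vectors spanning a dense subspace of a real Hilbert space $\Hi_Z$. Every angle preserving bijection of $Z$ extends uniquely to an orthogonal operator of $\Hi_Z$, and $\dim\Hi_Z\le\dim X$.
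\end{prop}

\begin{proof}
The first assertion is proved in \cite[Section 5]{Yo}, and the second follows from it. Suppose that $n:=\dim X$ is finite. The tangent cone at $p$ is then an $n$-dimensional Alexandrov space. By the splitting theorem it is a product $\R^k\times C$, where $k\le n$ and $C$ is a cone without lines. A pair of antipodes spans a line, so $Z\subset\R^k$.
\end{proof}

\section{Statement of the main theorem}\label{sect:main}

\begin{mthm}\label{thm:A}
There exist an integer $N_0$, a constant $C$, an open interval $J\subset\R$ and metric spaces $F_\theta=(\{1,\dots,N_0\},d_\theta)$, $\theta\in J$, with the following properties.
\begin{enumerate}
\item Each $d_\theta(i,j)^2$ is a polynomial in $\cos2\pi\theta$ with rational coefficients.
\item Every $F_\theta$ embeds in an Alexandrov space.
\item If $\theta=p/q$ in lowest terms, then $F_\theta$ embeds in a closed Riemannian manifold of non-negative sectional curvature and of dimension at most $Cq^3$.
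\item If $F_\theta$ embeds in an Alexandrov space $X$, then
$$\dim X\ge\begin{cases} q^2 &\text{if $\theta=p/q$ in lowest terms};\\ \infty &\text{if $\theta$ is irrational}.\end{cases}$$
\end{enumerate}
\end{mthm}

The construction is explicit and gives $N_0<5\cdot10^7$; we have not tried to make this number small. It is much easier to tell manifolds from finite dimensional Alexandrov spaces.

\begin{mthm}\label{thm:B}
The double of a Euclidean triangle has a seven point subset which embeds in no complete Riemannian manifold of non-negative sectional curvature.
\end{mthm}

\begin{mcor}\label{cor:C}
Let $N\ge N_0$.
\begin{enumerate}
\item Both inclusions $\mathcal{R}_N\subset\mathcal{A}_N^{\rm fin}\subset\mathcal{A}_N$ are strict.
\item There is no $n$ such that every element of $\mathcal{R}_N$ is realized in an Alexandrov space of dimension at most $n$.
\item Neither $\mathcal{R}_N$ nor $\mathcal{A}_N^{\rm fin}$ is closed, or even a $G_\delta$-set. In particular, neither is the solution set of countably many inequalities of the forms $\varphi\ge0$ and $\varphi>0$ with continuous functions $\varphi$.
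\end{enumerate}
\end{mcor}

\begin{mcor}\label{cor:D}
There is a finite metric space with integer squared distances which embeds in an Alexandrov space, but in none of finite dimension. It is a limit of subsets of closed Riemannian manifolds of non-negative sectional curvature.
\end{mcor}

\section{Preliminaries}\label{sect:pre}

In this section $X$ is an Alexandrov space. We begin with two supplements to Theorem~\ref{thm:Yo}. The first will provide the interior point which that theorem asks for.

\begin{lem}\label{lem:add}
Let $f:S\to X$ be an embedding of a finite set $S\subset\R^m$. Let $y,y'\in S$ and $z\in[f(y),f(y')]$, and let $\tilde z$ be the corresponding point of the segment $[y,y']\subset\R^m$. If $y$ is an interior point of $\conv S_0$ for a subset $S_0\subset S$, then
$$d(z,f(s))=|\tilde z-s|\qquad\text{for all } s\in S_0 .$$
\end{lem}

\begin{proof}
The numbers $\Delta_s:=d(z,f(s))^2-|\tilde z-s|^2$ are non-negative by~\eqref{ineq:tri}. Write $y=\sum_{s\in S_0}\lambda_s s$ with $\lambda_s>0$ and $\sum\lambda_s=1$. Apply~\eqref{ineq:LSS} with $p=f(y)$, giving the weight $(1-\varepsilon)\lambda_s$ to $f(s)$ and the weight $\varepsilon$ to $z$. Only the distances $d(z,f(s))$ can differ from their Euclidean counterparts, so we obtain
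$$2\varepsilon(1-\varepsilon)\sum_{s\in S_0}\lambda_s\Delta_s\le 2\varepsilon^2|\tilde z-y|^2 .$$
Dividing by $\varepsilon$ and letting $\varepsilon\to0+$, we see that every $\Delta_s$ vanishes.
\end{proof}

\begin{lem}\label{lem:unique}
The extension in Theorem~\ref{thm:Yo} is unique.
\end{lem}

\begin{proof}
Let $\Phi$ and $\Psi$ be two extensions, and let $T\supset S$ be the closed set on which they agree. Suppose that $x,y\in T$ are distinct and that $y$ is an interior point of $\conv S$. The segment $[x,y]$ can be prolonged beyond $y$ in $\conv S$, so Lemma~\ref{lem:branch} gives $[x,y]\subset T$. Thus the intersection of $T$ with the interior of $\conv S$ is a non-empty convex set whose closure contains $S$. It follows that $T=\conv S$.
\end{proof}

Now fix $0<\delta<h$. Suppose that we are given a finite set $D\subset\R^m$ and an embedding
$$f:D\times\{0,h\}\to X,$$
where the domain is regarded as a subset of $\R^{m+1}$. Put $K:=\conv D$, and let $D^\circ$ be the set of points of $D$ in the interior of $K$. For $b\in D^\circ$, let
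\begin{equation}\label{eq:G}
G(b):=\{z\in[f(b,0),f(b,h)] \mid d(f(b,0),z)=\delta\}.
\end{equation}

\begin{prop}\label{prop:box}
For any $b\in D^\circ$ and $z\in G(b)$, there is a unique embedding $\Phi_z:K\times[0,h]\to X$ which extends $f$ and sends $(b,\delta)$ to $z$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:add} with $y=(b,0)$, $y'=(b,h)$ and $S_0=D\times\{0\}$, and then with $0$ and $h$ interchanged. This shows that $f$ remains an embedding when it is extended by $(b,\delta)\mapsto z$. Since $(b,\delta)$ is an interior point of $K\times[0,h]$, Theorem~\ref{thm:Yo} and Lemma~\ref{lem:unique} apply.
\end{proof}

In particular, there is a geodesic from $f(b,0)$ to $z$. It is unique by Lemma~\ref{lem:branch}, and its direction determines $z$ by~\eqref{ineq:mono}. From now on, we regard $G(b)$ as a subset of $\Sigma_{f(b,0)}$ in this way.

\begin{defi}
For $b,b'\in D^\circ$, the \emph{transport} $\tau_{bb'}:G(b)\to G(b')$ is given by $\tau_{bb'}(z):=\Phi_z(b',\delta)$.
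\end{defi}

\begin{prop}\label{prop:transport}
Let $b,b',b''\in D^\circ$.
\begin{enumerate}
\item We have $\tau_{b'b''}\circ\tau_{bb'}=\tau_{bb''}$. In particular, $\tau_{bb'}$ is a bijection.
\item The map $\tau_{bb'}$ does not change when $D$ is replaced by a subset $D_1$ with $b,b'\in D_1^\circ$.
\item The map $\tau_{bb'}$ preserves angles.
\end{enumerate}
\end{prop}

\begin{proof}
Parts (1) and (2) follow from the uniqueness in Proposition~\ref{prop:box}.

For Part (3), let $z,w\in G(b)$. By Lemma~\ref{lem:unique}, the maps $\Phi_z$ and $\Phi_w$ agree on $K\times\{0\}$. Since $b$ is an interior point, $b=(1-t)b_0+tb'$ for some $b_0\in K$ and $t\in(0,1)$. The images of the segment from $(b_0,0)$ to $(b',r)$ under $\Phi_z$ and $\Phi_w$ are geodesics starting at the same point. Therefore~\eqref{ineq:mono} yields
$$\frac{d(\Phi_z(b,tr),\Phi_w(b,tr))}{tr}\ \ge\ \frac{d(\Phi_z(b',r),\Phi_w(b',r))}{r}.$$
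As $r\to0+$, the two sides tend to $2\sin\frac12\angle(z,w)$ and $2\sin\frac12\angle(\tau_{bb'}z,\tau_{bb'}w)$, respectively. So $\tau_{bb'}$ does not increase angles. The same applies to its inverse $\tau_{b'b}$.
\end{proof}

The last lemma of this section is purely algebraic. It uses commuting operators to spread a relation from one vector to a whole subspace, a device which is standard in the study of quantum correlations.

\begin{lem}\label{lem:alg}
Let $A_1,A_2,B_1,B_2$ be orthogonal operators of a real Hilbert space $\Hi$ such that $A_iB_j=B_jA_i$ for all $i,j$, and put $L:=A_1A_2A_1^{-1}A_2^{-1}$. Suppose that a unit vector $\psi$ satisfies
$$A_i\psi=B_i\psi,\quad A_iL\psi=LA_i\psi\quad(i=1,2),\qquad L\psi+L^{-1}\psi=2\cos(2\pi\theta)\,\psi .$$
Then $\dim\Hi\ge q^2$, where $q\le\infty$ is the order of $e^{2\pi i\theta}$.
\end{lem}

\begin{proof}
Let $\mathfrak{A}$ be the real algebra generated by $A_1^{\pm1},A_2^{\pm1}$, and put $\Hi_0:=\mathfrak{A}\psi$. Applying $A_i^{-1}B_i^{-1}$ to $A_i\psi=B_i\psi$, we get $A_i^{-1}\psi=B_i^{-1}\psi$. Hence $A_i^{\pm1}W\psi=WB_i^{\pm1}\psi$ for every word $W$ in $B_1^{\pm1},B_2^{\pm1}$. By induction, $\Hi_0$ is spanned by vectors of the form $W\psi$. As each $W$ commutes with $\mathfrak{A}$, we conclude that
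\begin{equation}\label{eq:sep}
T\in\mathfrak{A}\ \text{ and }\ T\psi=0\quad\Longrightarrow\quad T=0\ \text{ on }\Hi_0 .
\end{equation}

It follows that, on the complexification of $\Hi_0$, the operator $L$ commutes with $A_1$ and $A_2$ and satisfies $(L-e^{2\pi i\theta})(L-e^{-2\pi i\theta})=0$. So $L$ has a non-zero eigenspace $\Hi_1$ there, with eigenvalue $\zeta=e^{\pm2\pi i\theta}$. This eigenspace is invariant under $\mathfrak{A}$, and $A_1A_2=\zeta A_2A_1$ on it.

Consider the restrictions to $\Hi_1$ of the operators $A_1^jA_2^k$, $0\le j,k<q$. They are joint eigenvectors of the conjugations by $A_1$ and $A_2$, with pairwise distinct pairs of eigenvalues $(\zeta^k,\zeta^{-j})$. Hence they are linearly independent. By~\eqref{eq:sep}, so are the vectors $A_1^jA_2^k\psi$.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sect:B}

Let $\Delta$ be a non-degenerate solid Euclidean triangle with vertices $x,a,b$ and centroid $m$. Let $a'$ and $b'$ be the midpoints of $[x,a]$ and $[x,b]$. The double of $\Delta$ is a two dimensional Alexandrov space in which both copies of $\Delta$ are embedded. Our seven points are $x,a,b,a',b'$ and the two copies $m_1\ne m_2$ of $m$.

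Suppose that they lie in a complete Riemannian manifold $M$ of non-negative curvature. Theorem~\ref{thm:Yo} provides embeddings $\Phi_1,\Phi_2:\Delta\to M$ which agree at $x,a,b,a',b'$ and satisfy $\Phi_k(m)=m_k$. By Lemma~\ref{lem:branch}, they agree on $[x,a']$ and on $[x,b']$. Let $u,v\in T_xM$ be the initial directions of these two geodesics, and let $w_k$ be that of $\Phi_k([x,m])$.

The angles $\angle(u,w_k)$ and $\angle(w_k,v)$ are the same as in $\Delta$. So they do not depend on $k$, and their sum is $\angle(u,v)<\pi$. In the Euclidean space $T_xM$, this forces $w_1=w_2$. Thus $m_1=m_2$, a contradiction. \qed

\section{Proof of Theorem~\ref{thm:A}: the construction}\label{sect:constr}

We first construct $F_\theta$ for rational $\theta$, inside a flat sphere bundle over the product of two flat manifolds. Then we show that its distances are given by a formula which makes sense for all $\theta$.

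Let $\F$ be the free group on $a_1,a_2$, with word length $|\cdot|$, and put
$$c:=a_1a_2a_1^{-1}a_2^{-1},\qquad h:=1/100,\qquad \delta:=h/10 .$$
Until further notice, $\theta=p/q\in(0,1/100)$ is a fraction in lowest terms, so that $q>100$.

\subsection*{The representations}
Let $H$ be the space of complex $q\times q$ matrices, with the real inner product $\ip{\xi}{\eta}:=q^{-1}\operatorname{Re}\operatorname{tr}(\xi\eta^*)$, and let $\mathbf{1}\in H$ be the identity matrix. Let $U$ and $V$ be the clock and shift matrices. They are unitary and satisfy
$$U^q=V^q=\mathbf{1},\qquad UV=e^{2\pi i\theta}VU,$$
and $\operatorname{tr}(U^jV^k)=0$ unless $q$ divides both $j$ and $k$.

Define homomorphisms $\alpha,\beta:\F\to O(H)$ as follows. The operators $\alpha(a_1)$ and $\alpha(a_2)$ are the left multiplications by $U$ and $V$, and $\beta(a_1)$ and $\beta(a_2)$ are the right multiplications by $U$ and $V$. The images of $\alpha$ and $\beta$ commute, and
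\begin{equation}\label{eq:rep}
\alpha(a_j)\mathbf{1}=\beta(a_j)\mathbf{1},\qquad \alpha(c)=e^{2\pi i\theta}.
\end{equation}
Both homomorphisms factor through the group
$$Q_1:=\langle a_1,a_2\mid a_1^q=a_2^q=1,\ c\text{ is central}\rangle,$$
which has at most $q^3$ elements.

Since $\F$ is residually finite, it has a finite quotient $Q_0$ in which no non-trivial element of length at most $36$ becomes trivial. We fix $Q_0$ independently of $\theta$. Let $Q$ be the image of $\F$ in $Q_0\times Q_1$, and write $\bar g\in Q$ for the image of $g\in\F$.

\subsection*{The base}
Here we use the classical construction of flat manifolds with prescribed holonomy (cf.\ Auslander--Kuranishi~\cite{AK}). Let $E$ be the space of real $1$-chains of the Cayley graph of $Q$. The edges $e_{\sigma,i}$ from $\sigma$ to $\sigma\bar a_i$, where $\sigma\in Q$ and $i=1,2$, are declared to be orthonormal. The group $Q$ acts linearly on $E$ by left translations $\lambda$. We put $e_i:=e_{1,i}$ and let $\F$ act on $E$ by the affine isometries
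$$a_i\cdot x:=e_i+\lambda(\bar a_i)\,x .$$
The linear part of $g\in\F$ is $\lambda(\bar g)$, and $g\cdot0$ is the chain of the path from $1$ to $\bar g$ which spells $g$. Let $\Gamma$ be the image of $\F$ in the isometry group of $E$. The linear part of $g$ determines $\bar g$, so $\alpha$ and $\beta$ are defined on $\Gamma$.

\begin{lem}\label{lem:base}
\begin{enumerate}
\item The action of $\Gamma$ on $E$ is free and properly discontinuous. The translations in $\Gamma$ form a lattice in the space $W\subset E$ of $1$-cycles.
\item Every $\gamma\in\Gamma\setminus\{1\}$ moves each point $se_i$, $0\le s\le1$, by at least $1/2$.
\item If $|\gamma\cdot0|\le6$, then $\gamma$ is represented by some $g\in\F$ with $|g|\le36$.
\item If $|g|\le36$ and $s,t\in\Q$, then $|se_i-g\cdot(te_j)|^2$ is a rational number which does not depend on $\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The kernel $R$ of $\F\to Q$ is the fundamental group of the Cayley graph, and each element of $R$ acts as the translation by its homology class. So the translations form a lattice in $W$. This lattice has finite index in $\Gamma$, whence the action is properly discontinuous.

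Suppose that $g\in\F$ has a fixed point, and choose $n\ge1$ with $g^n\in R$. Then the homology class of $g^n$ is zero, that is, $g^n\in[R,R]$. The subgroup $R'$ generated by $R$ and $g$ is free, so its abelianization has no torsion. Therefore $g\in[R',R']$. As $R'/R$ is cyclic, $[R',R']\subset R$. Thus $g$ is a translation with a fixed point, and it acts trivially.

(2) Let $\lambda(\sigma)$ be the linear part of $\gamma$, and put $v:=e_{\sigma,i}-e_i$. Then
$$\gamma\cdot(se_i)-se_i=\gamma\cdot0+sv=(\gamma\cdot e_i-e_i)-(1-s)v .$$
Both $\gamma\cdot0$ and $\gamma\cdot e_i-e_i$ are non-zero integer vectors by (1), and the coordinates of $v$ lie in $[-1,1]$. We use the first expression if $s\le1/2$ and the second one otherwise.

(3) The integer chain $\gamma\cdot0$ is supported on at most $36$ edges. By the choice of $Q_0$, these edges form a forest. The chain has the same boundary as a path from $1$ to $\sigma$, so it is the chain of a simple path from $1$ to $\sigma$, possibly of length zero. The word $g$ spelled by this path has $|g|\le36$, $\bar g=\sigma$ and $g\cdot0=\gamma\cdot0$.

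(4) The vector $se_i-g\cdot(te_j)$ is a combination of edges $e_{\bar u,k}$, where $u$ runs over the initial subwords of the reduced word $g$. Its coefficients are rational and do not depend on $\theta$. Distinct initial subwords have distinct images in $Q_0$, and hence in $Q$.
\end{proof}

\subsection*{The fiber}
Fix a smooth concave function $\rho$ on $[0,h]$ which equals $\min\{r,h-r\}$ outside $(2h/5,3h/5)$. For a Euclidean space $Y$ of dimension at least two, let $P(Y)$ be the sphere with the metric
$$dr^2+\rho(r)^2d\xi^2,\qquad 0\le r\le h,\quad \xi\in Y,\ |\xi|=1 .$$
It is smooth and non-negatively curved, since $\rho''\le0$ and $|\rho'|\le1$. We denote its poles $r=0$ and $r=h$ by $\bot$ and $\top$. The group $O(Y)$ acts isometrically and fixes the poles. The diameter is $h$, and every meridian is a geodesic.

The closed ball of radius $\delta$ about $\bot$ is isometric to a Euclidean ball. Indeed, the concentric ball of radius $2h/5$ is flat, and a path between two points of the small ball which leaves the large one has length at least $3h/5>2\delta$.

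\subsection*{The finite set}
Let $\Gamma\times\Gamma$ act on $E\times E\times P(H)$ by
$$(\gamma,\gamma')\cdot\bigl(x,y,(r,\xi)\bigr):=\bigl(\gamma\cdot x,\ \gamma'\cdot y,\ (r,\alpha(\gamma)\beta(\gamma')\xi)\bigr).$$
By Lemma~\ref{lem:base}(1), the quotient $M_\theta$ is a complete Riemannian manifold of non-negative sectional curvature. Its dimension is
$$4|Q|+2q^2\le(4|Q_0|+2)\,q^3 .$$

Put $I:=\{-h,0,h,2h,\dots,1+h\}$. A \emph{label} is a symbol
$$[\,se_i,\ te_j,\ z\,],\qquad s,t\in I,\quad i,j\in\{1,2\},$$
where $z$ is $\bot$, $\top$, or one of the symbols $\pm u$ with $u\in\F$ and $|u|\le5$. We write $u$ for $+u$. The symbol $\pm u$ stands for the point $(\delta,\pm\alpha(u)\mathbf{1})$ of $P(H)$, so that each label names a point of $M_\theta$. The set of labels does not depend on $\theta$ and has $206^2\cdot972$ elements.

\begin{lem}\label{lem:poly}
For any two labels, the squared distance between the corresponding points of $M_\theta$ is the minimum of finitely many polynomials in $\cos2\pi\theta$. These polynomials have rational coefficients and do not depend on $\theta$.
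\end{lem}

\begin{proof}
The squared distance between $[x,y,z]$ and $[x',y',z']$ is the minimum of
\begin{equation}\label{eq:dist}
|x-g\cdot x'|^2+|y-g'\cdot y'|^2+d\bigl(z,\alpha(g)\beta(g')z'\bigr)^2
\end{equation}
over $g,g'\in\F$. Taking $g=g'=1$, we see that it is less than $9$. A minimizing pair therefore satisfies $|g\cdot0|,\,|g'\cdot0|<3+2(1+h)<6$. By Lemma~\ref{lem:base}(3), we may restrict the minimum to $|g|,|g'|\le36$. The first two terms of~\eqref{eq:dist} are then rational constants, by Lemma~\ref{lem:base}(4).

The third term is also a rational constant if $z$ or $z'$ is a pole. Otherwise it has the form
$$2\delta^2\bigl(1\pm\ip{\alpha(u)\mathbf{1}}{\alpha(g)\beta(g')\alpha(u')\mathbf{1}}\bigr),\qquad |u|,|u'|\le5 .$$
The inner product is the real part of the normalized trace of a word of length at most $82$ in $U^{\pm1},V^{\pm1}$. This word equals $e^{2\pi il\theta}U^jV^k$, where the integers $j,k,l$ depend only on $u,u',g,g'$, and $|j|,|k|\le82<q$. So the inner product is $\cos2\pi l\theta$ if $j=k=0$, and is zero otherwise. Finally, $\cos2\pi l\theta$ is an integer polynomial in $\cos2\pi\theta$.
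\end{proof}

\begin{proof}[Proof of Parts (1)--(3) of Theorem~\ref{thm:A}]
The formula of Lemma~\ref{lem:poly} makes sense for all $\theta\in(0,1/100)$, and by continuity it defines a pseudometric $d_\theta$ on the set of labels. Only finitely many polynomials are involved. We can therefore choose an open interval $J\subset(0,1/100)$ on which each squared distance is given by a single polynomial, and is either identically zero or positive. Identifying labels at distance zero, we get metric spaces $F_\theta$, $\theta\in J$, on one and the same finite set. This proves (1). Part (2) holds for rational $\theta$ by construction, and then for all $\theta\in J$ because $\mathcal{A}_{N_0}$ is closed.

For Part (3), it remains to replace $M_\theta$ by a closed manifold of the same dimension. The linear parts of $\Gamma$ preserve $W$, so the action on $E=W\times W^\perp$ is diagonal. On $W^\perp$ it factors through $Q$, and hence fixes a point $x_0$. By Lemma~\ref{lem:base}(1), the action on $W$ is then free, properly discontinuous and cocompact.

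Take a ball in $W^\perp$ centered at $x_0$ which contains the projections of all the points $se_i$, $s\in I$. It contains their orbits as well. Identify this ball equivariantly with the Euclidean ball about $\bot$ in a large rescaled copy of $P(W^\perp)$, and replace the factor $W^\perp$ by this sphere in both copies of $E$. None of the terms in~\eqref{eq:dist} changes, and the quotient is now closed.
\end{proof}

We record the properties of $F_\theta$ which will be used below. Labels containing $0e_1$ and $0e_2$ in the same place name the same point, and we write $0$ for both.

\begin{lem}\label{lem:F}
The following hold in $F_\theta$ for every $\theta\in J$.
\begin{enumerate}
\item If $z\in\{\bot,\top\}$, then $[e_i,y,z]=[0,y,z]$ and $[x,e_j,z]=[x,0,z]$.
\item If $|u|,|a_iu|\le5$, then $[e_i,0,a_iu]=[0,0,u]$. Moreover,
$$[0,e_j,a_j]=[0,0,1],\qquad [0,0,a_ic]=[0,0,ca_i].$$
\item Let $s_0,t_0\in\{0,h,\dots,1-h\}$ and $D:=(s_0,t_0)+\{-h,0,h,2h\}^2$. For any $i,j$ and $|u|\le5$, the map $D\times\{0,\delta,h\}\to F_\theta$ given by
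$$(s,t,0)\mapsto[se_i,te_j,\bot],\quad (s,t,\delta)\mapsto[se_i,te_j,u],\quad (s,t,h)\mapsto[se_i,te_j,\top]$$
is an embedding.
\item We have $d_\theta([0,0,u],[0,0,-u])=2\delta$ for $|u|\le5$. For $k,l\in\{-1,0,1\}$,
$$d_\theta\bigl([0,0,\pm c^k],[0,0,c^l]\bigr)=\delta\,\bigl|\pm e^{2\pi ik\theta}-e^{2\pi il\theta}\bigr| .$$
\end{enumerate}
\end{lem}

\begin{proof}
All the assertions are equalities of distances, so by continuity we may assume that $\theta$ is rational. Parts (1) and (2) follow from~\eqref{eq:rep} and from the action of the elements $(a_i,1)$ and $(1,a_j)$.

By Lemma~\ref{lem:base}(2), every non-trivial element of $\Gamma\times\Gamma$ moves the point $(s_0e_i,t_0e_j,\bot)$ by at least $1/2$. So the projection to $M_\theta$ preserves distances on the ball of radius $1/8$ about this point. This ball contains the points in (3), and for $s_0=t_0=0$ it contains those in (4). Both parts now follow from the description of $P(H)$ and from~\eqref{eq:rep}.
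\end{proof}

\section{Proof of Theorem~\ref{thm:A}: the lower bound}\label{sect:lower}

We prove Part (4). Let $\theta\in J$ be arbitrary, and regard $F_\theta$ as a subset of an Alexandrov space $X$. We use nothing about $F_\theta$ but Lemma~\ref{lem:F}.

By a \emph{node} we mean a pair $(x,y)=(se_i,te_j)$ with $s,t\in I\cap[0,1]$. As in~\eqref{eq:G}, let $G(x,y)$ be the set of all points of $X$ which lie between $[x,y,\bot]$ and $[x,y,\top]$, at distance $\delta$ from the former. Put
$$o:=[0,0,\bot],\qquad G:=G(0,0)\subset\Sigma_o,\qquad z_{\pm u}:=[0,0,\pm u].$$
By Lemma~\ref{lem:F}(3), $z_u\in G$. Also $z_{-u}\in G$, because the statement and the proof of Lemma~\ref{lem:F}(3) are unchanged when $u$ is replaced by $-u$.

\begin{step}
There are angle preserving bijections $T_1,T_2,T_1',T_2'$ of $G$ such that $T_iT_j'=T_j'T_i$ for all $i,j$.
\end{step}

\begin{proof}
Consider two adjacent nodes $(se_i,y)$ and $((s+h)e_i,y)$. By Lemma~\ref{lem:F}(3), the eight points
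$$[s'e_i,y,\bot],\quad[s'e_i,y,\top],\qquad s'\in D_1:=\{s-h,\,s,\,s+h,\,s+2h\},$$
form an embedded copy of $D_1\times\{0,h\}$. They define a transport
$$G(se_i,y)\to G((s+h)e_i,y),$$
which is an angle preserving bijection by Proposition~\ref{prop:transport}. By Lemma~\ref{lem:F}(1), the eight points are the same for $y=0$, $y=e_1$ and $y=e_2$, and hence so is the transport. We define transports in the second variable likewise; they are the same for $x=0$, $x=e_1$ and $x=e_2$.

Again by Lemma~\ref{lem:F}(1), we have $G(e_i,0)=G(0,e_j)=G(e_i,e_j)=G$. Let $T_i:G\to G$ be the composition of the transports along the nodes $(se_i,0)$, as $s$ runs from $0$ to $1$. Let $T'_j$ be the composition along the nodes $(0,te_j)$.

Fix $i$ and $j$. The nodes $(se_i,te_j)$ divide the unit square into small squares of side $h$. The four corners of a small square form the set $D^\circ$ for one of the sets $D$ in Lemma~\ref{lem:F}(3). By Proposition~\ref{prop:transport}(1) and (2), the two ways along its sides from the lower left corner to the upper right corner give the same map. Consequently the same is true of the unit square. Its horizontal sides both give $T_i$, and its vertical sides both give $T_j'$. Thus $T'_jT_i=T_iT'_j$.
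\end{proof}

\begin{step}
We have $T_i(z_{a_iu})=z_u$ whenever $|u|,|a_iu|\le5$, and $T_j'(z_{a_j})=z_1$.
\end{step}

\begin{proof}
Let $|v|\le5$. By Theorem~\ref{thm:Yo}, the embedding of Lemma~\ref{lem:F}(3), taken with $v$ in place of $u$, extends to the box $\conv D\times[0,h]$. This extension is the map $\Phi_z$ of Proposition~\ref{prop:box} for each of the points $z=[se_i,te_j,v]$ with $(s,t)\in D^\circ$. So the transport between adjacent nodes $(x,y)$ and $(x',y')$ sends $[x,y,v]$ to $[x',y',v]$. It follows that
$$T_i(z_v)=[e_i,0,v],\qquad T_j'(z_v)=[0,e_j,v].$$
Now apply Lemma~\ref{lem:F}(2).
\end{proof}

Let $Z$ be the set of elements of $G$ which have an antipode in $G$. It is invariant under $T_i^{\pm1}$ and $T_j'^{\,\pm1}$. It contains every $z_u$, since $z_{-u}$ is an antipode of $z_u$ by Lemma~\ref{lem:F}(4). We regard $Z$ as a set of unit vectors in the Hilbert space $\Hi_Z$ of Proposition~\ref{prop:lin}.

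\begin{step}
In $\Hi_Z$, we have $z_c+z_{c^{-1}}=2\cos(2\pi\theta)\,z_1$.
\end{step}

\begin{proof}
Let $k,l\in\{-1,0,1\}$. Angles at $o$ are not less than comparison angles, so Lemma~\ref{lem:F}(4) gives
$$\ip{z_{c^k}}{z_{c^l}}\le\cos2\pi(k-l)\theta,\qquad \ip{z_{-c^k}}{z_{c^l}}\le-\cos2\pi(k-l)\theta .$$
Since $z_{-c^k}=-z_{c^k}$ in $\Hi_Z$, both are equalities. Hence $z_{c^{-1}},z_1,z_c$ have the same Gram matrix as the vectors $e^{-2\pi i\theta},1,e^{2\pi i\theta}$ of the plane, and satisfy the same linear relation.
\end{proof}

Finally, let $A_i$ and $B_j$ be the orthogonal operators of $\Hi_Z$ which extend $T_i^{-1}$ and $T_j'^{\,-1}$, and put $\psi:=z_1$. By Step 1, $A_i$ commutes with $B_j$. Let $A:\F\to O(\Hi_Z)$ be the homomorphism with $A(a_i)=A_i$. By Step 2 and induction on $|u|$,
$$A(u)\psi=z_u\quad\text{for }|u|\le5,\qquad\text{and}\qquad B_j\psi=z_{a_j}=A_j\psi .$$
With $L:=A(c)$, the last equality of Lemma~\ref{lem:F}(2) reads $A_iL\psi=LA_i\psi$, and Step 3 reads $L\psi+L^{-1}\psi=2\cos(2\pi\theta)\psi$. All the assumptions of Lemma~\ref{lem:alg} are met. Together with Proposition~\ref{prop:lin}, it gives
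$$\dim X\ge\dim\Hi_Z\ge q^2,$$
where $q\le\infty$ is the order of $e^{2\pi i\theta}$. This proves Theorem~\ref{thm:A}. \qed

\section{Applications}\label{sect:app}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Repeating a point if $N>N_0$, we regard $\theta\mapsto F_\theta$ as a continuous curve $J\to\mathcal{A}_N$. By Theorem~\ref{thm:A}, the inverse images of $\mathcal{R}_N$ and of $\mathcal{A}_N^{\rm fin}$ under this curve both equal $J\cap\Q$. This set is not a $G_\delta$-set, by the Baire category theorem, and (3) follows. We also see that $\mathcal{A}_N^{\rm fin}\ne\mathcal{A}_N$, while Theorem~\ref{thm:B} gives $\mathcal{R}_N\ne\mathcal{A}_N^{\rm fin}$. This proves (1). For (2), take rational numbers in $J$ with denominators tending to infinity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Choose $\theta\in J$ such that $\cos2\pi\theta$ is rational. If $\theta$ were rational, then $2\cos2\pi\theta$ would be an algebraic integer, and hence an integer. This is impossible for $\theta\in(0,1/100)$. So $\theta$ is irrational. The squared distances of $F_\theta$ are rational, and we make them integers by rescaling. The last assertion follows by approximating $\theta$ by rational numbers.
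\end{proof}

Although Theorem~\ref{thm:A} concerns exact embeddings, it has a consequence for approximate ones.

\begin{prop}
Let $F$ be the space of Corollary~\ref{cor:D}. For every $n$, there is $\varepsilon>0$ such that $F$ admits no $(1+\varepsilon)$-bi-Lipschitz map into an Alexandrov space of dimension at most $n$.
\end{prop}

\begin{proof}
Otherwise, Gromov's compactness theorem would produce an Alexandrov space of dimension at most $n$ which contains $F$, as a pointed limit.
\end{proof}

\begin{rem}
Two questions are left open. First, all our examples lie in the closure of $\mathcal{R}_N$ or in $\mathcal{A}_N^{\rm fin}$, and we do not know whether either of these sets is dense in $\mathcal{A}_N$. Second, we do not know whether every finite subset of an Alexandrov space embeds in a compact one, which may have infinite dimension. Our transport preserves the angles between geodesics, but we have no control, uniform along long paths, of the distances between their interior points.
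\end{rem}

\end{document}
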